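\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}
\title{Coherence without Noetherianity\\
Polynomial rings, Krull dimension, integral closure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We answer in the negative two classical questions on commutative coherent
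rings. The first is the problem of stable coherence: for every $n$ we construct
a local domain $A$ of Krull dimension one such that $A[X_1,\dots,X_n]$ is
coherent and $A[X_1,\dots,X_{n+1}]$ is not. Countable examples exist over every
countable field. In contrast, we prove that over an uncountable field every
countably generated coherent algebra is stably coherent. The second question is
due to Vasconcelos: we construct a coherent local domain of dimension one whose
integral closure is not a Pr\"ufer domain. Its polynomial ring in $n$ variables
has dimension $2n+1$, the largest possible value.
\end{abstract}

\noindent MSC 2020: 13E15, 13B25, 13C15, 13B22, 13F05.

\medskip\noindent Key words: coherent ring, stable coherence, Krull dimension,
polynomial ring, Pr\"ufer domain.

\bigskip\centerline{\bf Notice}

\medskip This article starts from the work of Coquand and Lombardi \cite{CL},
but can be read independently of it. Although its motivation comes from
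constructive algebra, its proofs are written in classical mathematics.

\tableofcontents

\section*{Introduction}

Coquand and Lombardi \cite{CL} recover a substantial part of dimension theory
from algebraic identities, without any finiteness hypothesis. They obtain in
this way the general inequality
\begin{equation}\label{eqbound}
\dim A[X_1,\dots,X_n]\le (n+1)(\dim A+1)-1 .
\end{equation}
In order to decide whether such identities exist, they turn to rings that are
Noetherian, coherent and strongly discrete. This class is stable under
polynomial extension, by a theorem of Richman and Seidenberg \cite{MRR}.
Coherence has an immediate computational meaning: the solutions of a homogeneous
linear system form a finitely generated module. The chain condition is much
harder to interpret, and constructive algebra tries to do without it
(see \cite{LQ}). One is thus led to ask how much of the theory of polynomial
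rings survives when coherence alone is kept. Two questions, which go back to the
1970s, express this precisely.

\smallskip
\emph{Question 1. If $A[X]$ is coherent, is $A[X,Y]$ coherent?}

Soublin \cite{Sou} found a coherent ring $A$ for which $A[X]$ is not coherent,
and Alfonsi \cite{Alf} refined the example to a domain. One therefore calls $A$
\emph{stably coherent} when all the rings $A[X_1,\dots,X_n]$ are coherent. This
is the hypothesis used, for instance, in algebraic $K$-theory \cite{Ger}. It
holds for Noetherian rings, for semihereditary rings and for coherent rings of
global dimension two \cite{GV}. Whether one variable suffices to test it is the
problem of stable coherence; see \cite{Vas}, \cite[Chapter 7]{Gl} and
\cite{Gl92}.

\smallskip
\emph{Question 2 (Vasconcelos). Is the integral closure of a one-dimensional
coherent domain a Pr\"ufer domain?}

This asks for a coherent form of the Krull--Akizuki theorem. A positive answer
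would give $\dim A[X]=2$ for such a domain. See \cite{Gl} for partial results,
and the problem list \cite{CFFG}.

\smallskip
To our knowledge both questions had remained open. We prove the following.

\begin{itemize}
\item \textbf{Theorem \ref{thmain}.} \emph{For every countable field $k$ and
every $n\ge0$ there is a countable local $k$-algebra $A$ such that
$A[X_1,\dots,X_m]$ is coherent exactly when $m\le n$. It can be chosen of
dimension zero, or a domain of dimension one.}
\item \textbf{Theorem \ref{thunc}.} \emph{A countably generated coherent algebra
over an uncountable field is stably coherent.}
\item \textbf{Theorem \ref{thvas}.} \emph{There is a coherent local domain $D$
of dimension one for which \eqref{eqbound} is an equality for every $n$. Its
integral closure is not a Pr\"ufer domain.}
\end{itemize}

The article is organized as follows.

\paragraph{Linear systems with parameters.}
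Section \ref{secsys} states the analogue of coherence for a linear category
with finite-dimensional spaces of morphisms, and gives a lemma for removing
denominators.

\paragraph{A category which separates $n$ variables from $n+1$.}
In Section \ref{seccat} we answer Question 1 for these categories. A system with
$n$ parameters propagates a solution along words of length $m$ inside a space of
dimension $O(m^n)$. We kill that space, while a fixed system with $n+1$
parameters, which occupies a space of dimension of order $m^{n+1}$, survives.
The idea of enumerating countably many conditions, imposing them on longer and
longer blocks of a free algebra and comparing dimensions comes from
Smoktunowicz's work on nil rings \cite{Smo}. Here it has to be applied to
arbitrary linear systems.

\paragraph{From categories to commutative rings.}
Section \ref{secring} converts the category into a commutative ring. The
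universal solutions of each system are adjoined to the ring, in such a way that
every solution appearing later is a combination of them.

\paragraph{Transcendental extensions of scalars.}
In Section \ref{secunc} we show that the coherence of a polynomial ring can be
tested on the corresponding Nagata ring. Theorem \ref{thunc} follows. The
contrast between countable and uncountable fields parallels the one between the
theorems of Smoktunowicz and of Amitsur \cite{Ami}.

\paragraph{Krull dimension of polynomial rings over a coherent domain.}
Section \ref{secdim}, which is independent of the others, answers Question 2.
Like Soublin, we use the uniform bound on the number of relations over a regular
local ring of dimension two. We apply it to a sequence of plane branches.

\paragraph{Conclusion.}
No fixed number of variables suffices to test stable coherence, and in dimension
one coherence does not improve \eqref{eqbound}. We do not decide Question 1 for
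uncountably generated algebras over an uncountable field, nor Question 2 for
stably coherent domains.

\section{Linear systems with parameters}\label{secsys}

\subsection{Coherent rings}

Rings are commutative, $k$ is a field, and tensor products without a subscript
are over $k$. A ring $A$ is \emph{coherent} if every linear map $A^r\to A$ has a
finitely generated kernel. The same then holds for every map $A^r\to A^s$.
Coherence passes to localizations, to quotients by finitely generated ideals and
to directed unions with flat transition maps. It descends along faithfully flat
maps. For these facts see \cite[Chapter 2]{Gl}.

\subsection{Systems in a test category}

\begin{definition}
A \emph{test category} is a $k$-linear category $\cC$ with finite direct sums,
countably many objects and finite-dimensional spaces of morphisms. We write
$h_U=\Hom(U,-)$. Let $\Lambda$ be a $k$-algebra.
\begin{itemize}
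\item A \emph{system over $\Lambda$} is an element
$\varphi\in\Hom(U',U)\otimes\Lambda$. Its module of solutions in an object $C$ is
\[F_\varphi(C)=\{f\in h_U(C)\otimes\Lambda \mid f\varphi=0\}.\]
\item For an object $C_0$ we put
$F_\varphi^{C_0}(C)=\sum_{g:C_0\to C}g\,F_\varphi(C_0)$.
\item The system is \emph{of finite type} if there is a $C_0$ such that
$F_\varphi^{C_0}(C)=F_\varphi(C)$ for all $C$.
\end{itemize}
\end{definition}

In the last condition $C_0$ may be replaced by any object of which it is a
direct summand. By Yoneda's lemma, every natural $\Lambda$-linear map
$h_U\otimes\Lambda\to h_{U'}\otimes\Lambda$ is given by a system.

\begin{lemma}[Removing a denominator]\label{lemden}
Let $\Lambda$ be a Noetherian $k$-algebra and $q\in\Lambda$ a nonzerodivisor.
Assume that $\Lambda/q\Lambda$ is a finite free algebra over a $k$-algebra
$\Lambda_0$, and that every system over $\Lambda_0$ is of finite type. Let
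$\varphi$ be a system over $\Lambda$ and $C_0$ an object such that
$qF_\varphi(C)\subseteq F_\varphi^{C_0}(C)$ for all $C$. Then $\varphi$ is of
finite type.
\end{lemma}

\begin{proof}
Generators $z_1,\dots,z_r$ of the $\Lambda$-module $F_\varphi(C_0)$ define an
element $\psi\in\Hom(U,C_0^r)\otimes\Lambda$. We have $\psi\varphi=0$, and
$F_\varphi^{C_0}(C)$ is the set of the $\eta\psi$ with
$\eta\in h_{C_0^r}(C)\otimes\Lambda$. Using a basis of $\Lambda/q\Lambda$, the
reduction of $\psi$ modulo $q$ can be read as a system over $\Lambda_0$. Its
solutions are therefore generated by those in some object $C_1$.

Let $f\in F_\varphi(C)$ and write $qf=\eta\psi$. Then $\eta$ is a solution of
$\psi$ modulo $q$, so
\[\eta=\sum\nolimits_j g_j\eta_j+q\eta',\qquad g_j:C_1\to C,\qquad
\eta_j\psi=qf_j,\quad f_j\in h_U(C_1)\otimes\Lambda .\]
Cancelling $q$ gives $f_j\varphi=0$ and $f=\sum_jg_jf_j+\eta'\psi$. Thus
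$f\in F_\varphi^{C_0\oplus C_1}(C)$.
\end{proof}

\section{A category which separates $n$ variables from $n+1$}\label{seccat}

In this section and the next, $k$ is countable and $n\ge0$ is fixed. We put
$S_j=k[x_1,\dots,x_j]$ for $0\le j\le n$, and $S'=k[y_1,\dots,y_{n+1}]$.

\subsection{A graded module with carries}

Let $V_0$ be a vector space with basis $v_0,\dots,v_{n+1}$. The construction
depends on a sequence of \emph{data} $(m_i,R_i)_{i\ge0}$, to be chosen in Section
\ref{subchoice}. Here $m_i\ge1$ is an integer and $R_i$ is a subspace of
$V_i^{\otimes m_i}$. We put
\[V_{i+1}=(V_i^{\otimes m_i}/R_i)\otimes V_i,\qquad L_i=m_i+1,\qquad
\ell_i=L_0L_1\cdots L_{i-1}\quad(\ell_0=1).\]
Define finite-dimensional spaces $\Gamma^i_t$, for $i,t\ge0$, by
\[\Gamma^i_0=k,\qquad
\Gamma^i_{sL_i+c}=\Gamma^{i+1}_s\otimes V_i^{\otimes c}\quad(0\le c\le m_i).\]
For $t=sL_i+c$, define a product $\Gamma^i_t\otimes V_i\to\Gamma^i_{t+1}$,
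written $\gamma\otimes w\mapsto\gamma w$, as follows. If $c<m_i$ it is the
identity. If $c=m_i$ it is the composite
\[\Gamma^{i+1}_s\otimes V_i^{\otimes m_i}\otimes V_i\longrightarrow
\Gamma^{i+1}_s\otimes V_{i+1}\longrightarrow\Gamma^{i+1}_{s+1}=\Gamma^i_{t+1}.\]
These are definitions by induction on $t$, for all $i$ at once, since $s<t$
whenever $t>0$.

\begin{lemma}\label{lemcarry}
The product $\Gamma^i_t\otimes V_i\to\Gamma^i_{t+1}$ is surjective, and its
kernel is $J\otimes V_i$ for a subspace $J$ of $\Gamma^i_t$.
\end{lemma}

\begin{proof}
This is clear if $c<m_i$. If $c=m_i$, induction gives
$\Gamma^{i+1}_{s+1}=(\Gamma^{i+1}_s/J')\otimes V_{i+1}$. The product is then
obtained by tensoring with $V_i$ the surjection
$\Gamma^{i+1}_s\otimes V_i^{\otimes m_i}\to
(\Gamma^{i+1}_s/J')\otimes(V_i^{\otimes m_i}/R_i)$.
\end{proof}

Let $\Gamma=\bigoplus_t\Gamma^0_t$. We call $t$ the \emph{position}, and keep the
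word degree for polynomials. The elements $v_j$ act on $\Gamma$ on the right. We
add one more operator $e$, which is zero in position $0$ and the identity in all
other positions, and we put $\Omega=\{e,v_0,\dots,v_{n+1}\}$.

\subsubsection*{Blocks}

Let $T_0=k$ and $T_{i+1}=\bigoplus_{c=0}^{m_i}V_i^{\otimes c}\otimes T_i$. For
every $i$ we have $\Gamma=\bigoplus_s\Gamma^i_s\otimes T_i$. The summand
$\Gamma^i_s\otimes T_i$ consists of the positions $s\ell_i\le t<(s+1)\ell_i$. We
call it the \emph{block $s$ of level $i$}. Fix a basis of $V_i$. The definition of
the product gives, by induction on $i$, a formula
\begin{equation}\label{eqblock}
(\gamma\otimes\tau)v=\gamma\otimes\alpha_v(\tau)+
\sum\nolimits_w\gamma w\otimes\beta_{v,w}(\tau)\qquad(v\in V_0),
\end{equation}
where $w$ runs through this basis. The endomorphisms $\alpha_v,\beta_{v,w}$ of
$T_i$ depend only on the data of index less than $i$.

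\subsection{Choice of the data}\label{subchoice}

An \emph{equation over $S_j$} has as unknown a row $\xi\in\Gamma^p\otimes S_j$,
and has the form
\[\Sigma(\xi):=\xi\,\Pi+\sum\nolimits_{\omega\in\Omega}(\xi\omega)\,\Pi_\omega=0,\]
where $\Pi$ and the $\Pi_\omega$ are $p\times p'$ matrices over $S_j$. As $k$ is
countable, the equations over $S_0,\dots,S_n$ can be listed in a single sequence
$\Sigma_0,\Sigma_1,\dots$

Suppose the data of index less than $i$ are chosen. Let $\Sigma=\Sigma_i$ be an
equation over $S_j$, let $K$ be the field of fractions of $S_j$, and put
$E_0=T_i^p\otimes K$ and $d=\dim_KE_0$. An element $\xi\in\Gamma^p\otimes K$ has
components $\xi_s\in\Gamma^i_s\otimes E_0$ in the blocks of level $i$. By
\eqref{eqblock}, the component $\Sigma(\xi)_0$ depends only on $\xi_0$, and
\begin{equation}\label{eqrec}
\Sigma(\xi)_{s+1}=P\xi_{s+1}+\sum\nolimits_w(P_w\xi_s)\,w\qquad(s\ge0).
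\end{equation}
Here $P,P_w:E_0\to T_i^{p'}\otimes K$ are $K$-linear maps acting on the second
tensor factor. They are independent of $s$ and are already determined.

As in the algorithm for controlled invariant subspaces \cite{Won}, define
\[E_{\mu+1}=\{z\in E_0\mid P_wz\in P(E_\mu)\text{ for all }w\}.\]
This sequence of subspaces decreases, and is constant as soon as two consecutive
terms agree. Hence $E_d=E_{d+1}$, and we can choose $\Theta_w\in\End_K(E_0)$ with
\begin{equation}\label{eqtheta}
\Theta_w(E_d)\subseteq E_d,\qquad P\Theta_w+P_w=0\ \text{ on }E_d .
\end{equation}
Choose $q_0\ne0$ in $S_j$ such that the matrices $q_0\Theta_w$ have entries in
$S_j$, say of degree at most $\delta$. For a word
$\mathbf w=w_1\otimes\dots\otimes w_m$ in the basis of $V_i$, put
$\Theta_{\mathbf w}=\Theta_{w_m}\cdots\Theta_{w_1}$. Let $R(m)$ be the smallest
subspace of $V_i^{\otimes m}$ such that
\[\sum\nolimits_{|\mathbf w|=m}\mathbf w\otimes q_0^m\Theta_{\mathbf w}\ \in\
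R(m)\otimes \mathrm M_d(S_j).\]
Since $j\le n$, we have $\dim R(m)\le d^2(m\delta+1)^n$. We now choose
$m_i\ge\max(d,1)$ so large that, with $R_i=R(m_i)$,
\begin{equation}\label{eqcount}
\binom{m_i+n+1}{n+1}\ \ge\ \dim R_i+2 .
\end{equation}
This is possible because the left side is a polynomial of degree $n+1$ in $m_i$.
All the data are now defined.

\begin{lemma}\label{lemsurv}
Let $u=v_0+y_1v_1+\dots+y_{n+1}v_{n+1}$, and let $1\in\Gamma^0_0$. The element
$1\cdot u^{\ell_i}$ of $\Gamma\otimes S'$ is nonzero and has degree at least $i+1$.
\end{lemma}

\begin{proof}
Put $u_0=u$ and $u_{i+1}=g_i\otimes u_i\in V_{i+1}\otimes S'$, where $g_i$ is the
class of $u_i^{\otimes m_i}$ modulo $R_i\otimes S'$. By induction, $u^{\ell_i}$
acts on $\Gamma^0_{s\ell_i}=\Gamma^i_s$ as $u_i$ does. So $1\cdot u^{\ell_i}=u_i$.
It suffices to prove that $u_i\neq0$ implies that $g_i$ is not constant.

The \emph{rank} of $z\in W\otimes S'$ is the least dimension of a subspace
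$W'\subseteq W$ with $z\in W'\otimes S'$. It is also the dimension of the
$k$-span of the coordinates of $z$. A linear map on $W$ does not increase it, and
multiplication by a nonzero polynomial preserves it. Since
$u_i=g_{i-1}\otimes\dots\otimes g_0\otimes u$ is nonzero, some $k$-linear map
$V_i\to V_0$ sends $u_i$ to $hu$ with $0\ne h\in S'$. The coordinates of
$u^{\otimes m_i}$ are all the monomials of degree at most $m_i$. Therefore
$u_i^{\otimes m_i}$ has rank at least $\binom{m_i+n+1}{n+1}$. By \eqref{eqcount},
$g_i$ has rank at least $2$, so it is not constant.
\end{proof}

\subsection{Cutting the solutions}

Let $\Gamma(N)$ be the quotient of $\Gamma$ by the positions greater than $N$. The
operators of $\Omega$ act on it. For $0\le a\le b\le N$, the \emph{window}
$\Gamma(N)[a,b]$ is the subspace of $\Gamma(N)$ formed by the positions from $a$ to
$b$. Its \emph{length} is $b-a+1$. A \emph{subwindow} is obtained by shrinking
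$[a,b]$ and keeping $N$. A solution of an equation $\Sigma$ in a window $C$ is a row
$\xi\in C^p\otimes S_j$ such that $\Sigma(\xi)=0$ in $\Gamma(N)$.

\begin{proposition}\label{propcut}
For each equation over $S_j$, $j\le n$, there are $q\ne0$ in $S_j$ and an integer
$r$ with the following property. If $\xi$ is a solution in any window, then $q\xi$
is a sum of solutions in subwindows of length at most $r$.
\end{proposition}

\begin{proof}
Let the equation be $\Sigma=\Sigma_i$. We keep the notation of Section
\ref{subchoice}, write $m=m_i$ and $L=m+1$, and take $q=q_0^m$ and $r=3\ell_{i+1}$.

Call $s$ a \emph{cut} if $L$ divides $s$ and the blocks $s,\dots,s+L$ of level $i$
lie in the window. For a cut $s$, the components of $\Sigma(\xi)$ in the blocks up
to $s+L$ vanish in $\Gamma$.

We claim that $\xi_{s+c}\in\Gamma^i_{s+c}\otimes E_{d-c}$ for $0\le c\le d$. This
is clear for $c=d$. Let $c<d$ and assume it for $c+1$. As $c<m$, we have
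$\Gamma^i_{s+c+1}=\Gamma^i_{s+c}\otimes V_i$. So $\xi_{s+c+1}=\sum_w\xi^ww$ with
unique $\xi^w\in\Gamma^i_{s+c}\otimes E_{d-c-1}$. By \eqref{eqrec},
$P\xi^w+P_w\xi_{s+c}=0$ for all $w$, and the claim follows. In particular
$\xi_s\in\Gamma^i_s\otimes E_d$.

Define $\xi^{[s]}$ to be equal to $\xi$ in the blocks up to $s$, to be zero from
the block $s+L$ on, and to have the components
\[\xi^{[s]}_{s+c}=\sum\nolimits_{|\mathbf w|=c}(\Theta_{\mathbf w}\xi_s)\,\mathbf w
\qquad(1\le c\le m).\]
Then $\Sigma(\xi^{[s]})$ vanishes in the blocks up to $s$, because $\Sigma(\xi)$
does. It vanishes in the blocks $s+1,\dots,s+m$ by \eqref{eqrec} and
\eqref{eqtheta}. It vanishes in the block $s+L$, because
\[\xi^{[s]}_{s+m}\in\Gamma^i_s\otimes R_i\otimes E_0\]
and the product kills $\Gamma^i_s\otimes R_i\otimes V_i$. It vanishes trivially in
the later blocks. Moreover $q\xi^{[s]}$ has coefficients in $S_j$. It is thus a
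solution in the given window.

If there is no cut, the window has length at most $r$. Otherwise the cuts are
consecutive multiples $s_1<\dots<s_h$ of $L$, and
\[\xi=\xi^{[s_1]}+\sum\nolimits_{l<h}\big(\xi^{[s_{l+1}]}-\xi^{[s_l]}\big)
+\big(\xi-\xi^{[s_h]}\big).\]
Each term is supported in a subwindow of length at most $r$.
\end{proof}

\subsection{The category of windows}

A \emph{structure} is a finite-dimensional vector space $C$ with subspaces
$\rho_\omega\subseteq C\times C$, one for each $\omega\in\Omega$. A morphism is a
linear map that preserves these relations. A window $C\subseteq\Gamma(N)$ is a
structure, with
\[\rho_\omega=\{(\xi,\xi\omega)\mid \xi\in C,\ \xi\omega\in C\},\]
the product being computed in $\Gamma(N)$. The inclusion of a subwindow is a
morphism.

\begin{lemma}\label{lemtypes}
For each $r$ there is a finite direct sum of windows $C_0$ such that every window
of length at most $r$ is a direct summand of a power of $C_0$.
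\end{lemma}

\begin{proof}
Fix $i$ with $\ell_i\ge r$. If $\Gamma(N)[a,b]$ has length at most $r$, the
positions from $a$ to $b+1$ lie in two consecutive blocks $s,s+1$ of level $i$.
Take $J\subseteq\Gamma^i_s$ as in Lemma \ref{lemcarry}, and a basis of $\Gamma^i_s$
containing a basis of $J$. The sum of the two blocks is the direct sum, over the
basis vectors $\gamma$, of the graded spaces
\[(\gamma\otimes T_i)\oplus(\gamma V_i\otimes T_i).\]
Here $\gamma V_i=0$ if $\gamma\in J$, and $\gamma V_i\simeq V_i$ otherwise. By
\eqref{eqblock}, this decomposes the window as a direct sum of structures. The
isomorphism type of a summand is determined by the integers $a-s\ell_i$ and
$b-s\ell_i$, and by which of the conditions $\gamma\in J$, $a=0$, $b=N$ hold. So
finitely many types occur. For each of them choose a window in which it occurs,
and let $C_0$ be the sum of these windows.
\end{proof}

\begin{theorem}\label{thcat}
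There is a test category $\cC$ with the following properties.
\begin{enumerate}
\item Every system over $k[x_1,\dots,x_n]$ is of finite type.
\item There is a system $\varphi_*\in\Hom(U'_*,U_*)\otimes S'$ such that, for every
$\delta$, some module $F_{\varphi_*}(C)$ is nonzero and has no nonzero element of
degree at most $\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U_*$ be the structure with basis $a,a',a_0,\dots,a_{n+1}$ and relations
$\rho_e=k(a,a')$, $\rho_{v_j}=k(a,a_j)$. Let $U'_*=k$, with zero relations. Let
$\cC$ be the full category of structures whose objects are the finite direct sums
of $U_*$, $U'_*$ and windows.

\emph{1.} We prove the assertion over $S_j$ by induction on $j\le n$. Let
$\varphi\in\Hom(U',U)\otimes S_j$, and choose a basis of $U$, with $p$ elements.
For a window $C$, an element $f$ of $F_\varphi(C)$ is a row in $C^p\otimes S_j$
subject to $f\varphi=0$ and to $f(z)\omega=f(z')$ for $(z,z')\in\rho_\omega$. These
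conditions form one equation over $S_j$, which is independent of $C$. Proposition
\ref{propcut} and Lemma \ref{lemtypes} give $q\neq0$ and $C_0$ such that
$qF_\varphi(C)\subseteq F_\varphi^{C_0}(C)$ for all windows. After adding
$U_*\oplus U'_*$ to $C_0$, this holds for all objects.

If $q$ is constant, in particular if $j=0$, we are done. Otherwise a polynomial
change of variables makes $q$ monic in the last variable, up to a constant. Then
$S_j/qS_j$ is finite and free over a polynomial ring in $j-1$ variables, and Lemma
\ref{lemden} applies.

\emph{2.} Let $\varphi_*$ send $1$ to $a'-a_0-\sum_{j\ge1}y_ja_j$. Take
$C=\Gamma(N)[0,N]$ with $N=\ell_i$. Evaluation at $a$ identifies $h_{U_*}(C)$ with
$C$, and the system reads $\xi e=\xi u$. Its solutions are the multiples of
$\sum_{t=0}^N1\cdot u^t$ by elements of $S'$. By Lemma \ref{lemsurv}, the nonzero
ones have degree at least $i+1$.
\end{proof}

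\section{From categories to commutative rings}\label{secring}

We keep the category $\cC$ of Theorem \ref{thcat}, and write $x=(x_1,\dots,x_n)$
and $y=(y_1,\dots,y_{n+1})$.

\subsection{Generalities on stages}

\begin{definition}\label{defstage}
A \emph{stage} is a pair $(B,G)$, where $B$ is a countable Noetherian local
$k$-algebra with residue field $k$, and $G$ is a $k$-linear functor from $\cC$ to
finitely generated $B$-modules.

Let $C_0$ be an object and $Z=G(C_0)$. An element of $B\otimes h_{C_0}(C)$ defines
a $B$-linear map $Z\to G(C)$, by $(b\otimes f)(z)=b\,G(f)z$. An \emph{extension of
$(B,G)$ along $C_0$} is a stage $(B',G')$ such that:
\begin{enumerate}
\item[(E1)] $B$ is a subring of $B'$, and $B'=B\oplus Z$ as a $B$-module.
\item[(E2)] As a $B$-module, each $G'(C)$ is the direct sum of $G(C)$ and a free
module.
\item[(E3)] For each $C$ there is a $B$-linear surjection
$\varpi:G'(C)\to B\otimes h_{C_0}(C)$ such that, for every $g\in G'(C)$, the map
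\[Z\to G'(C),\qquad z\mapsto zg-\varpi(g)(z),\]
factors through a free $B$-module.
\end{enumerate}
\end{definition}

In the next two propositions $(B_i,G_i)_{i\ge0}$ is a sequence of stages in which
$(B_{i+1},G_{i+1})$ is an extension of $(B_i,G_i)$ along an object $C_i$. We put
$A=\bigcup_iB_i$. Conditions (E1) and (E2) give
\begin{equation}\label{eqsum}
A\simeq(\text{a free module})\oplus\bigoplus\nolimits_{j\ge i}G_i(C_j)
\qquad\text{as a $B_i$-module.}
\end{equation}

For a row $P$ of length $r$ over $B_i[x]$ and a $B_i$-module $M$, let $\Rel_P(M)$
be the kernel of $P:M[x]^r\to M[x]$. We say that an object $C'$ \emph{generates the
relations of $P$ in $G_i$} if, for all $C$,
\[\Rel_P(G_i(C))=\sum\nolimits_{f:C'\to C}G_i(f)\,\Rel_P(G_i(C')).\]

\begin{proposition}\label{propstab}
If $C_i$ generates the relations of $P$ in $G_i$, then $\Rel_P(A)$ is a finitely
generated $A[x]$-module.
\end{proposition}

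\begin{proof}
Call a $B_{i+1}$-module $M$ \emph{clean} if $\Rel_P(M)$ is spanned by the products
$zg$ with $z\in\Rel_P(B_{i+1})$ and $g\in M$. Free modules are clean, and so are
direct sums of clean modules. Since $B_{i+1}[x]$ is Noetherian, it is enough to
show that $A$ is clean. By \eqref{eqsum}, it is enough to show that each
$M=G_{i+1}(C)$ is clean.

Let $M_0\subseteq\Rel_P(M)$ be the span of these products. If $L$ is a free
$B_i$-module, then $\Rel_P(L)=\Rel_P(B_i)\,L$. So every $B_i$-linear map $L\to M$
sends $\Rel_P(L)$ into $M_0$. By (E2) and the hypothesis, it remains to show that
$G_i(f)z\in M_0$ for $f:C_i\to C$ and $z\in\Rel_P(G_i(C_i))$. By (E1), $z$ belongs
to $\Rel_P(B_{i+1})$. Choose $g\in M$ with $\varpi(g)=1\otimes f$. Then $zg\in M_0$,
and $zg-G_i(f)z\in M_0$ by (E3).
\end{proof}

\begin{proposition}\label{propbad}
Assume that $G_0=H\otimes h_{U'_*}$, where $H$ is a finitely generated $B_0$-module
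which is not free. Assume that $C_0=U_*$, and that every object is a direct summand
of some $C_i$ with $i\ge1$. Then $A[y]$ is not coherent.
\end{proposition}

\begin{proof}
Take an exact sequence $B_0^c\xrightarrow{Q}B_0^r\xrightarrow{P}B_0\to k\to0$. For a
$B_0$-module $M$, the homology of $M^c\to M^r\to M$ is
$\operatorname{Tor}_1^{B_0}(k,M)$. It is killed by the maximal ideal $\fm_0$ of
$B_0$, and it is nonzero for $M=H$. Choose a cycle $\zeta\in H^r$ with nonzero class
$[\zeta]$, and put
\[\sigma=\zeta\otimes\varphi_*\in G_0(U_*)[y]^r\subseteq B_1[y]^r .\]
For a $B_1$-module $M$, let
\[I(M)=\{g\in M[y]\mid \sigma g\in Q(M[y]^c)\}.\]
This construction commutes with direct sums.

Suppose that $A[y]$ is coherent. Then $I(A)$ is a finitely generated ideal. Hence,
for some $\delta$, it is generated as a $k[y]$-module by elements of degree at most
$\delta$. By \eqref{eqsum}, the same is true of $I(G_1(C))$ for every $C$.

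For $g\in G_1(C)[y]$, let $\bar g\in h_{U_*}(C)[y]$ be the reduction of $\varpi(g)$
modulo $\fm_0$. By (E2),
\[\operatorname{Tor}_1^{B_0}(k,G_1(C)[y])=
\operatorname{Tor}_1^{B_0}(k,H)\otimes h_{U'_*}(C)[y].\]
By (E3), the cycle $\sigma g$ has the same class as $\varpi(g)(\sigma)$, namely
$[\zeta]\otimes\bar g\varphi_*$. So $g\in I(G_1(C))$ if and only if
$\bar g\varphi_*=0$. As $\varpi$ is surjective, $g\mapsto\bar g$ maps $I(G_1(C))$
onto $F_{\varphi_*}(C)$. This map is $k[y]$-linear and does not increase degrees.
Every $F_{\varphi_*}(C)$ is therefore generated in degree at most $\delta$, contrary
to Theorem \ref{thcat}.
\end{proof}

It remains to construct extensions, and to find objects that generate relations.

\subsection{The case of dimension zero}

A stage is \emph{Artinian} if $\dim_kB$ is finite and $G$, as a functor to vector
spaces, is isomorphic to some $h_W$.

\begin{lemma}\label{lemart}
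Let $(B,G)$ be an Artinian stage.
\begin{enumerate}
\item For every row $P$ over $B[x]$, some object generates the relations of $P$
in $G$.
\item The stage has an Artinian extension along every object $C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1.} The row $P$ defines a natural $k[x]$-linear map
$h_{W^r}\otimes k[x]\to h_W\otimes k[x]$, that is, a system over $k[x]$. Apply
Theorem \ref{thcat}.

\emph{2.} Let $B'=B\oplus Z$ with $Z^2=0$, and let
$G'(C)=G(C)\oplus(B\otimes h_{C_0}(C))$. Let $z\in Z$ act by
$z\cdot(\xi,f)=(f(z),0)$. This makes $G'(C)$ a $B'$-module, naturally in $C$. The
underlying functor is a finite sum of representable functors. Let $\varpi$ be the
second projection. The map in (E3) is then zero.
\end{proof}

\subsection{The case of domains}

Let $O=k[t]_{(t)}$. A stage is \emph{integral} if $B$ is a domain containing $O$
and finite over $O$, and if moreover:
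\begin{enumerate}
\item[(a)] As a functor to $O$-modules, $G$ is isomorphic to some $O\otimes h_W$.
\item[(b)] There are an object $W'$ and a natural $B$-linear map
$\beta:B\otimes h_{W'}\to G$ which becomes bijective when $t$ is inverted.
\end{enumerate}
Note that $B$ is free over $O$ and that $\beta$ is injective. By Yoneda's lemma, a
natural $k(t)$-linear map between functors of the form $k(t)\otimes h_U$ has a
denominator independent of the object. Applying this to $\beta^{-1}$, we obtain an
integer $m\ge1$ such that $t^m$ kills the cokernel of $\beta$ on every object.

\begin{lemma}\label{lemint}
Let $(B,G)$ be an integral stage.
\begin{enumerate}
\item For every row $P$ over $B[x]$, some object generates the relations of $P$
in $G$.
\item The stage has an integral extension along every object $C_0$ with
$G(C_0)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1.} By (a), the relations of $P$ in $G$ are the solutions of a system over
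$O[x]$. If $z\in\Rel_P(G(C))$, then $t^mz$ is the image under $\beta$ of an element
$\sum_jz_j\otimes f_j$ of $\Rel_P(B)\otimes h_{W'}(C)$. Thus
\[t^mz=\sum\nolimits_jG(f_j)\,\beta(z_j\otimes\mathrm{id}_{W'}).\]
Apply Lemma \ref{lemden} with $\Lambda=O[x]$, $q=t^m$ and $\Lambda_0=k[x]$.

\smallskip\emph{2.} Let $K=B[1/t]$, which is a field, and let $r\ge1$ be the rank
of the torsion-free $B$-module $Z=G(C_0)$. Consider the functors
\[Y=G\oplus(B\otimes h_{C_0}),\qquad
L=(B\otimes h_{W'})\oplus(B\otimes h_{C_0}),\]
the map $\tilde\beta=\beta\oplus\mathrm{id}:L\to Y$, and the second projection
$\mathrm{pr}:L\to B\otimes h_{C_0}$. Choose $\lambda_1,\dots,\lambda_r\in\Hom_B(Z,B)$
and $z_1,\dots,z_r\in Z$ such that the matrix $(\lambda_j(z_l))$ is $t^a$ times the
identity, for some $a$. Define a natural $B$-linear map $\iota:L^r\to\Hom_B(Z,Y)$ by
\begin{equation}\label{eqiota}
\iota(l_1,\dots,l_r)(z)=\sum\nolimits_j\lambda_j(z)\,\tilde\beta(l_j)
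+\mathrm{pr}(l_1)(z),
\end{equation}
where the last term lies in the summand $G$ of $Y$.

Every $B$-linear map $f:Z\to Y(C)$ satisfies $t^af=\sum_j\lambda_j\,f(z_j)$. So the
first term of \eqref{eqiota} defines an injective map whose cokernel is killed by
$t^{a+m}$. With respect to the two summands of $L$ and of $Y$, that map is diagonal
and the last term of \eqref{eqiota} is strictly triangular. Hence $\iota$ is
injective, and on every object its cokernel is killed by $t^c$, where $c=2(a+m)$.

\smallskip\emph{The ring $B'$.} The field $K$ is finite over $k(t)$, so it has a
discrete valuation. Adjoining a root of a uniformizer gives a field $K'$ of degree
$r+1$ over $K$. Identify $Z[1/t]$ with a $K$-linear complement of $K$ in $K'$. After
multiplying this embedding by a large power of $t$, we have
\[Z\cdot Z\subseteq t^c(B\oplus Z).\]
Then $B'=B\oplus Z$ is a subring of $K'$, finite over $O$. The image of $Z$ in
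$B'/tB'$ has square zero, so $B'$ is local with residue field $k$.

\smallskip\emph{The functor $G'$.} Give $\Hom_B(B',Y(C))$ its usual structure of
$B'$-module, and put
\[G'(C)=\{g\in\Hom_B(B',Y(C))\mid g|_Z\in\iota(L(C)^r)\}.\]
This is a $B$-submodule. It is stable under each $z\in Z$, because the restriction
of $zg$ to $Z$ lies in $t^c\Hom_B(Z,Y(C))$. The map
$g\mapsto(g(1),\iota^{-1}(g|_Z))$ is a natural $B$-linear isomorphism
$G'\simeq Y\oplus L^r$. This gives (E2) and (a).

After inverting $t$, the functor $G'$ becomes
$\Hom_K(K',K)\otimes h_{W'\oplus C_0}$, and $\Hom_K(K',K)$ has dimension one over
$K'$. Clearing a denominator gives (b).

Finally, if $g|_Z=\iota(l_1,\dots,l_r)$, put $\varpi(g)=\mathrm{pr}(l_1)$. The
component of $zg$ in $Y(C)$ is $(zg)(1)=g(z)$. By \eqref{eqiota}, the map
$z\mapsto zg-\varpi(g)(z)$ is the sum of a map into the free module $L(C)^r$ and a
map which factors through $(\lambda_1,\dots,\lambda_r):Z\to B^r$. This is (E3).
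\end{proof}

\subsection{The problem of stable coherence}

\begin{theorem}\label{thmain}
Let $k$ be a countable field and $n\ge0$. There is a countable local $k$-algebra $A$
such that $A[X_1,\dots,X_m]$ is coherent if and only if $m\le n$. One can take $A$ of
Krull dimension zero. One can also take for $A$ a domain integral over $k[t]_{(t)}$,
of Krull dimension one.
\end{theorem}

\begin{proof}
In the first case let $B_0=k[\varepsilon]/(\varepsilon^2)$ and $H=k$. In the second
let $H=O[\sqrt t\,]$ and $B_0=O+tH$. In both cases $H$ is not free over $B_0$. With
$G_0=H\otimes h_{U'_*}$ we obtain an Artinian stage in the first case and an integral
stage in the second. Since $\varphi_*\ne0$, we have $G_0(U_*)\ne0$. By (E2), all the
later functors will also be nonzero on $U_*$.

We construct the following stages by Lemma \ref{lemart} or Lemma \ref{lemint},
starting with $C_0=U_*$. When $B_j$ has been constructed, enumerate the rows over
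$B_j[x]$ as $P_{j,0},P_{j,1},\dots$ Fix in advance an enumeration $(j_i,l_i)_{i\ge1}$
of $\mathbb N^2$ with $j_i\le i$, and an enumeration of the objects of $\cC$. For
$i\ge1$, let $C_i$ be the direct sum of $U_*$, of the $i$-th object, and of an object
generating the relations of $P_{j_i,l_i}$ in $G_i$.

Let $A=\bigcup_iB_i$. Every row over $A[x]$ is one of the $P_{j,l}$, so $A[x]$ is
coherent by Proposition \ref{propstab}. By Proposition \ref{propbad}, $A[y]$ is not
coherent. The other values of $m$ follow, because coherence passes to the quotient by
a variable. Lastly, $A$ is a union of finite-dimensional local algebras in the first
case, and of local domains finite over $O$ in the second.
\end{proof}

\begin{remark}
Each $B_i$ is a direct summand of the $B_i$-module $A$. For any number $m$ of
variables, a linear system over $B_i[X_1,\dots,X_m]$ which has a solution over
$A[X_1,\dots,X_m]$ therefore has one over the Noetherian ring $B_i[X_1,\dots,X_m]$.
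Ideal membership thus always reduces to the Noetherian case, even when coherence
fails.
\end{remark}

\section{Transcendental extensions of scalars}\label{secunc}

\subsection{Polynomial rings and Nagata rings}

The Nagata ring $A(T_1,\dots,T_n)$ is the localization of $A[T_1,\dots,T_n]$ at the
polynomials whose coefficients generate the unit ideal. It is faithfully flat over
$A$, and it equals $A(T_1)(T_2,\dots,T_n)$. Conditions for the coherence of $A(T)$
were obtained by Glaz \cite{Gl89}. We need the following criterion.

\begin{proposition}\label{propnag}
The ring $A[X_1,\dots,X_n]$ is coherent if and only if $A(T_1,\dots,T_n)$ is coherent.
\end{proposition}

\begin{proof}
One direction is localization. Assume that $A(T_1,\dots,T_n)$ is coherent. We show by
induction on $n$ that every homogeneous map $\phi:F_1\to F_0$ of finite graded free
modules over $S=A[X_0,\dots,X_n]$ has a finitely generated kernel $Z$. The result then
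follows by homogenizing a row and its relations.

The ring $A$ is coherent by descent, so each $Z_d$ is a finitely generated $A$-module.
We must show that $Z_d=\sum_jX_jZ_{d-1}$ for large $d$. If $n=0$ this holds because
$X_0$ acts bijectively on $F_1$ and $F_0$ in large degrees.

Let $n\ge1$, $A'=A(T)$ and $M=\operatorname{coker}\phi$. A prime will denote extension
of scalars to $A'$. Put $\ell=X_0+TX_1+\dots+T^nX_n$, so that
$S'/\ell S'=A'[X_1,\dots,X_n]$. As $\ell$ is a nonzerodivisor on $S'$, we have an exact
sequence
\[0\to Z'/\ell Z'\to\ker(\phi'\bmod\ell)\to(0:_{M'}\ell)(-1)\to0 .\]
The middle term is finitely generated, by the induction hypothesis applied to $A'$. So
is the last term.

Once some $X_j$ is inverted, $\ell$ is a polynomial in $T$ with an invertible
coefficient. By McCoy's lemma it is a nonzerodivisor on $M[1/X_j][T]$, hence on the
localization $M'[1/X_j]$. Every element of $(0:_{M'}\ell)$ is therefore killed by a
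power of each $X_j$. Being finitely generated, this module vanishes in large degrees.
So $Z'/\ell Z'$ agrees in large degrees with a finitely generated module, and
$Z'_d=\sum_jX_jZ'_{d-1}$ for large $d$. This equality descends to $A$.
\end{proof}

\subsection{The case of an uncountable field}

\begin{theorem}\label{thunc}
Let $k$ be an uncountable field and $A$ a countably generated $k$-algebra. If $A$ is
coherent, then $A[X_1,\dots,X_n]$ is coherent for every $n$.
\end{theorem}

\begin{proof}
The algebra $A$ has a countable basis. Its structure constants lie in a countable
subfield $k_0$, so $A=A_0\otimes_{k_0}k$. Write $T=(T_1,\dots,T_n)$, and let
$k_1\subseteq k$ be a finitely generated extension of $k_0$. Since $k$ has infinite
transcendence degree over $k_1$, the field $k_1(T)$ embeds in $k$ over $k_0$. By
faithfully flat descent, $A_0\otimes_{k_0}k_1(T)$ is coherent. The ring
$A\otimes_kk(T)$ is the directed union of these rings, with flat transition maps, so it
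is coherent. Its localization $A(T)$ is then coherent, and Proposition \ref{propnag}
applies.
\end{proof}

Countably generated examples as in Theorem \ref{thmain} thus exist over a field if and
only if that field is countable.

\section{Krull dimension of polynomial rings over a coherent domain}\label{secdim}

\subsection{A limit of plane branches}

Let $k$ be any field. For an integer $e\ge2$ let $R_e=k[[t^e,t^{e+1}]]\subseteq k[[t]]$.
The orders of the nonzero elements of $R_e$ are the integers
\begin{equation}\label{eqsemi}
je+i\qquad(0\le i\le j),
\end{equation}
and $R_e$ contains every series of order at least $e^2$.

Fix a nonprincipal ultrafilter on the set of indices $e$. Let $R$ be the ultraproduct
of the $R_e$, and $V\supseteq R$ the ultrapower of $k[[t]]$. For $a=(a_e)\in V$ put
\[\nu(a)=\lim \frac{\ord a_e}{e^2}\in[0,\infty],\]
the limit being taken along the ultrafilter. We have $\nu(ab)=\nu(a)+\nu(b)$ and
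$\nu(a+b)\ge\min(\nu(a),\nu(b))$. Moreover
\begin{equation}\label{eqdiv}
\nu(a)>\nu(b)+1\ \Longrightarrow\ a\in bR .
\end{equation}
The sets $\fq=\{a\in V\mid\nu(a)=\infty\}$ and $\fp=\{a\in R\mid\nu(a)>0\}$ are prime
ideals of $R$. We define
\[D=(R/\fq)_{\fp},\]
and we write $\fm$ for its maximal ideal and $K$ for its field of fractions. By
\eqref{eqdiv}, $K$ is also the field of fractions of $V/\fq$. The map $\nu$ induces a
valuation on $K$, which is nonnegative on $D$ and positive on $\fm$.

\begin{proposition}\label{propD}
The local domain $D$ is coherent, of Krull dimension one.
\end{proposition}

\begin{proof}
Write $R_e=k[[X,Y]]/(f)$, and lift $r$ given elements of $R_e$ to
$a_1,\dots,a_r\in k[[X,Y]]$. As $k[[X,Y]]$ is regular local of dimension two, the module
of relations of $(a_1,\dots,a_r,f)$ is free of rank $r$. It maps onto the module of
relations of the given elements, which thus has $r$ generators. This bound does not
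depend on $e$, so it holds in $R$, and $R$ is coherent.

Consider a nonzero row over $R/\fq$, with lifts $a_1,\dots,a_r\in R$ and, say,
$a_1\notin\fq$. By \eqref{eqdiv} we have $\fq=a_1\fq$. If $\sum a_ib_i\in\fq$, we can
therefore change $b_1$ modulo $\fq$ so that the sum is zero. Hence the relations over
$R$ map onto those over $R/\fq$. So $R/\fq$ is coherent, and so is $D$.

The element $(t^{e^2})_e$ lies in $\fp\setminus\fq$, so $D$ is not a field. If $a\in\fp$
and $b\in R\setminus\fq$, some power of $a$ lies in $bR$, by \eqref{eqdiv}. So $\fm$ is
the only nonzero prime of $D$.
\end{proof}

\subsection{The question of Vasconcelos}

Choose real numbers $\alpha_1,\alpha_2,\dots$ in $(0,1)$ such that
$1,\alpha_1,\alpha_2,\dots$ are linearly independent over $\mathbb Q$. Let $\theta_l\in K$
be the class of $(t^{\lfloor\alpha_le\rfloor})_e$, so that $\nu(\theta_l)=0$. Let $P_n$ be
the kernel of the map $D[X_1,\dots,X_n]\to K$ which sends $X_l$ to $\theta_l$.

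\begin{lemma}\label{lemtrans}
Every coefficient of an element of $P_n$ lies in $\fm$.
\end{lemma}

\begin{proof}
After multiplying by a unit, we may write the polynomial as $\sum_\mu c_\mu X^\mu$ with
$c_\mu\in R$. Suppose that $\nu(c_\mu)=0$ for some $\mu$. The finitely many numbers
$\mu\cdot\alpha=\sum_l\mu_l\alpha_l$ that occur are distinct in $\mathbb R/\mathbb Z$.

If $\nu(c_\mu)=0$, write the order of its $e$-th component as $je+i$, as in
\eqref{eqsemi}. Then $j/e$, and hence $i/e$, tends to $0$ along the ultrafilter. So the
order of the $e$-th component of $c_\mu\theta^\mu$, divided by $e$, tends to
$\mu\cdot\alpha$ in $\mathbb R/\mathbb Z$. The terms with $\nu(c_\mu)=0$ thus have
pairwise distinct orders for almost all $e$, and their sum has value $0$. The other terms
have positive value. Hence $\nu(\sum_\mu c_\mu\theta^\mu)=0$, and the polynomial is not
in $P_n$.
\end{proof}

\begin{theorem}\label{thvas}
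The one-dimensional coherent local domain $D$ has the following properties.
\begin{enumerate}
\item $\dim D[X_1,\dots,X_n]=2n+1$ for every $n$.
\item The integral closure of $D$ in $K$ is not a Pr\"ufer domain.
\item The ring $D[X]$ is not coherent.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{1.} The prime $P_n$ is the contraction of a maximal ideal of $K[X_1,\dots,X_n]$, so
it has height $n$ and meets $D$ in $0$. By Lemma \ref{lemtrans} it is strictly contained
in the prime $\fm[X_1,\dots,X_n]$, whose quotient ring has dimension $n$. This gives a
chain of length $2n+1$. The opposite inequality is \eqref{eqbound}.

\emph{2.} Let $D'$ be the integral closure. Integral extensions preserve the dimension, so
$\dim D'=1$ and $\dim D'[X]=3$. But a Pr\"ufer domain $D'$ satisfies
$\dim D'[X]=\dim D'+1$, by a theorem of Seidenberg \cite{Sei}.

\emph{3.} Write $\theta=\theta_1$ and $\alpha=\alpha_1$, and let $c=(t^{2e^2})_e$. By
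\eqref{eqdiv}, $cD[\theta]\subseteq D$. If $g\in P_1$, then $g=(X-\theta)h$ with
$h\in D[\theta][X]$, so $c^2g=(cX-c\theta)(ch)$. It follows that
\[P_1=\{g\in D[X]\mid c^2g\in(cX-c\theta)D[X]\}.\]
If $D[X]$ were coherent, $P_1$ would be finitely generated. By Lemma \ref{lemtrans} there
would be an $\varepsilon>0$ such that all coefficients of elements of $P_1$ have value
greater than $\varepsilon$. Choose $m\ge1$ such that the fractional part of $m\alpha$ lies
in $(0,\varepsilon)$, and let $b=(t^{e\lceil\varepsilon e\rceil})_e$. By \eqref{eqsemi},
both $b$ and $b\theta^m$ lie in $D$. So $bX^m-b\theta^m\in P_1$, although
$\nu(b)=\varepsilon$. This is a contradiction.
\end{proof}

\end{document}
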